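\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Cyclic gradings and the Tannaka group\\ of twisted Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garc\'{\i}a-Prada and Ramanan which computes the Tannaka group of polystable Higgs bundles twisted by a line bundle of finite order $n$ over a compact K\"ahler manifold. The twist can be removed from any Higgs bundle graded by $\bZ/n$. Hence the twisted and untwisted Tannaka groups have the same semidirect product with the $n$-th roots of unity, and the theorem follows by taking the kernel of one character.
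\end{abstract}

\section*{Introduction}

Let $X$ be a compact connected K\"ahler manifold. By the work of Hitchin \cite{H}, Donaldson \cite{D}, Corlette \cite{C} and Simpson \cite{Si1,Si2}, semisimple representations of $\pi_1(X)$ correspond to polystable Higgs bundles over $X$ for which two characteristic numbers vanish. The Tannaka group of these Higgs bundles is therefore the pro-reductive completion $G$ of $\pi_1(X)$. Rescaling the Higgs field gives an action $g\mapsto g^\lambda$ of $\bC^\ast$ on $G$.

Garc\'{\i}a-Prada and Ramanan \cite{GR1} asked what replaces $G$ when the Higgs field is twisted by a line bundle $L$. For $L$ of finite order $n$, with character $\chi$, they showed that the answer is the group $G_\chi$ obtained by giving $G$ the product $g\ast h=gh^{\chi(g)^{-1}}$. They pass to the cyclic cover $Y$ which trivialises $L$, compare polystability on $X$ and $Y$, identify $\ker\chi$ with the pro-reductive completion of $\pi_1(Y)$, and extend representations from $\ker\chi$ to $G_\chi$ by a block matrix computation. Finite order symmetries of Higgs bundles over curves have since been studied in depth \cite{GR2,BBG}, but we know of no other proof of this theorem.

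In this paper we replace these steps by one observation. If $E=\bigoplus_{i\in\bZ/n}E_i$ and the twisted Higgs field takes $E_i$ to $E_{i+1}\otimes L\otimes\Omega^1$, then $\bigoplus E_i\otimes L^i$ is an ordinary Higgs bundle. This operation is invertible and respects tensor products. Writing $G_L$ for the unknown Tannaka group and $\mu_n$ for the $n$-th roots of unity, we deduce that
\[
G_L\rtimes\mu_n\cong G\rtimes\mu_n .
\]
The subgroup $G_L$ goes to the set of pairs $(g,\chi(g)^{-1})$, and these multiply by the rule $\ast$. No covering space appears, and no representation has to be induced or extended. We also prove that the twisted category is Tannakian, by an elementary reduction to the untwisted case. Thus the existence theorem for Hermitian metrics on twisted Higgs bundles, which is used in \cite{GR1}, is not needed either.

Several ingredients have earlier sources. The auxiliary bundle $\bigoplus E\otimes L^i$ comes from the closing remark of \cite{GR1}, which suggests it as a possible route to the theorem and leaves its polystability and its relation to $G_\chi$ unproved. Higgs bundles graded by $\bZ/n$ are Simpson's cyclotomic Higgs bundles \cite{Si3}. Their description by a semidirect product is the analogue of a familiar description of variations of Hodge structure (see \cite{A}). A twisted product is realised diagonally inside a crossed product, for Hopf algebras, in \cite{BNY}. Our polystability argument imitates the usual proofs of the theorems of Clifford and Maschke.

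\section{Twisted Higgs bundles}

\subsection{Twisted Higgs bundles and stability}

Let $\omega$ be the K\"ahler form of $X$, let $d=\dim X$, and fix $x\in X$. Let $L$ be a holomorphic line bundle with $L^n\cong\cO$, so that $\deg L=0$. We describe $L$ by constant transition functions in $\mu_n$. Then $L^i$ makes sense for $i\in\bZ/n$, and $L^i\otimes L^j=L^{i+j}$. A fixed chart around $x$ identifies every fibre $L^i_x$ with $\bC$, compatibly with these products.

An {\em $L$-twisted Higgs bundle} $(E,\theta)$, often written $E$, is a holomorphic vector bundle with a holomorphic map $\theta:E\to E\otimes L\otimes\Omega^1$ such that $\theta\wedge\theta=0$. Morphisms are holomorphic bundle maps commuting with the Higgs fields. The tensor product of $(E,\theta)$ and $(F,\eta)$ has field $\theta\otimes1+1\otimes\eta$, and the dual of $(E,\theta)$ has field $-\theta^t$. For $L=\cO$ we speak of {\em ordinary} Higgs bundles.

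All subsheaves will be coherent. A subsheaf $F\subset E$ is {\em invariant} if $\theta(F)\subset F\otimes L\otimes\Omega^1$, and {\em saturated} if $E/F$ is torsion-free. Its degree is $c_1(F).[\omega]^{d-1}$ and its slope is $\deg F/\rank F$. A non-zero twisted Higgs bundle, or invariant subsheaf, is {\em stable} if its invariant subsheaves of smaller positive rank all have smaller slope. A direct sum of stable twisted Higgs bundles of equal slope is {\em polystable}. We write $\cC_L$ for the category of polystable $L$-twisted Higgs bundles with
\begin{equation}\label{vanishing}
c_1(E).[\omega]^{d-1}=0,\qquad \ch_2(E).[\omega]^{d-2}=0,
\end{equation}
the second condition being empty if $d=1$. We put $\cC=\cC_\cO$.

We use the following standard facts \cite[Chapter V]{K}. Degree is additive in exact sequences. Saturated subsheaves of a vector bundle are reflexive. If $F'\subset F$ are subsheaves of the same rank, then $\deg F'\le\deg F$. In case of equality they agree outside codimension two, and hence everywhere if $F'$ is reflexive. Note also that the saturation of an invariant subsheaf is invariant.

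\subsection{Twisted Higgs bundles and Tannaka duality}

For an affine group scheme $H$ over $\bC$, let $\Rep(H)$ be the category of its finite-dimensional algebraic representations. A {\em neutral Tannakian category} is a rigid abelian $\bC$-linear tensor category with $\End(1)=\bC$, together with an exact faithful linear tensor functor $\cF$ to vector spaces. Its {\em Tannaka group} is the group of tensor automorphisms of $\cF$.

\begin{thm}[{\cite[Theorem 2.11, Corollary 2.9]{DM}}]\label{duality}
The Tannaka group $H$ of a neutral Tannakian category is an affine group scheme, and $\cF$ induces a tensor equivalence of the category with $\Rep(H)$. Any tensor equivalence $\Rep(H')\to\Rep(H)$ compatible with the forgetful functors is pull-back along an isomorphism $H\to H'$.
\end{thm}

Our fibre functor is always $E\mapsto E_x$. Once $\cC_L$ is known to be Tannakian, we denote its Tannaka group by $G_L$, and the action of $g\in G_L$ on $E_x$ by $g_{(E,\theta)}$ or $g_E$. For $\lambda\in\bC^\ast$, the functor $(E,\theta)\mapsto(E,\lambda\theta)$ is a tensor automorphism of $\cC_L$ commuting with the fibre functor. So the abstract group $\bC^\ast$ acts on the group scheme $G_L$ by
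\begin{equation}\label{action}
(g^\lambda)_{(E,\theta)}=g_{(E,\lambda\theta)}.
\end{equation}
Restricting to the finite group $\mu_n$, we obtain an affine group scheme $G_L\rtimes\mu_n$, with product $(g,\lambda)(h,\nu)=(gh^\lambda,\lambda\nu)$.

\section{Ordinary Higgs bundles}

The only analytic result we need is the untwisted correspondence.

\begin{thm}[{\cite[Corollary 1.3 and \S6]{Si2}}]\label{ordinary}
The category $\cC$ is closed under tensor products and duals. It is tensor equivalent to the category of semisimple flat bundles over $X$, by an equivalence preserving the underlying $C^\infty$ bundles and maps. In particular it is neutral Tannakian, and its Tannaka group $G$ is the pro-reductive completion of $\pi_1(X,x)$.
\end{thm}

A morphism of semisimple flat bundles has constant rank, and its kernel and cokernel are semisimple. Hence a morphism in $\cC$ has constant rank, and its kernel and cokernel lie in $\cC$. In particular $\cC$ is closed under direct summands. The action (\ref{action}) on $G$ is that of \cite[Theorem 6]{Si2}.

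\section{Main theorem}

\subsection{The twisted group as a kernel}

The object $(L,0)$ of $\cC$ defines a character $\chi:G\to\mu_n$ by $\chi(g)=g_{(L,0)}$. This is the extension to $G$ of the unitary character of $\pi_1(X,x)$ associated to $L$. By (\ref{action}) we have $\chi(g^\lambda)=\chi(g)$, so that
\[
\psi:G\rtimes\mu_n\longrightarrow\mu_n,\qquad \psi(g,\lambda)=\chi(g)\lambda,
\]
is also a character. Following \cite{GR1}, let $G_\chi$ be $G$ with the product $g\ast h=gh^{\chi(g)^{-1}}$.

\begin{prop}\label{kernel}
$G_\chi$ is an affine group scheme, and $g\mapsto(g,\chi(g)^{-1})$ is an isomorphism of $G_\chi$ with $\ker\psi$.
\end{prop}
\begin{proof}
The map is an isomorphism of schemes, inverse to the first projection, and the first component of $(g,\chi(g)^{-1})(h,\chi(h)^{-1})$ is $g\ast h$.
\end{proof}

\subsection{Statement of the theorem}

\begin{thm}[Garc\'{\i}a-Prada and Ramanan]\label{main}
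If $L$ has finite order, then $\cC_L$ is a neutral Tannakian category with Tannaka group $G_\chi$. Every representation of $G_\chi$ is semisimple, and $E\mapsto E_x$ induces a tensor equivalence from $\cC_L$ to the category of these representations.
\end{thm}

\section{Proof of main theorem}

We first show that membership of $\cC_L$ can be tested on an ordinary Higgs bundle, and deduce that $\cC_L$ is Tannakian. We then compute its Tannaka group by means of gradings.

\subsection{From twisted to ordinary Higgs bundles}

On any bundle with a decomposition indexed by $\bZ/n$, let $\tau_\lambda$, for $\lambda\in\mu_n$, be multiplication by $\lambda^i$ on the $i$-th summand. Given an $L$-twisted Higgs bundle $(E,\theta)$, put
\[
\wh E=\bigoplus_{i\in\bZ/n}E\otimes L^i .
\]
The maps $\theta\otimes1:E\otimes L^i\to E\otimes L^{i+1}\otimes\Omega^1$ form an ordinary Higgs field $\wh\theta$ on $\wh E$. We use the same notation for subsheaves and morphisms. There are two symmetries: $\tau_\lambda\wh\theta=\lambda\wh\theta\tau_\lambda$, and shifting the summands identifies the Higgs bundles $\wh E\otimes L$ and $\wh E$.

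To compare $E$ with $\wh E$ we need the analogue of the fact that, in a sum of simple modules, every submodule has a complement made up of some of them.

\begin{lemma}\label{sum}
Let $V$ be a Higgs bundle of degree zero. Let $W,S_1,\dots,S_m$ be saturated invariant subsheaves of degree $\ge0$, with each $S_k$ stable, and let $T=W+S_1+\dots+S_m$. Then $\deg T\ge0$. If $\rank T=\rank V$, then $V=W\oplus\bigoplus_{k\in J}S_k$ for some set $J$, and all these summands have degree zero.
\end{lemma}
\begin{proof}
Put $T_0=W$, $T_k=T_{k-1}+S_k$ and $I_k=T_{k-1}\cap S_k$. Since $S_k$ is stable of degree $\ge0$,
\[
\deg T_k-\deg T_{k-1}=\deg S_k-\deg I_k\ge0,
\]
with strict inequality if $0<\rank I_k<\rank S_k$. Thus $\deg T\ge\deg W\ge0$.

If $T$ has full rank then $\deg T\le0$, so all these inequalities are equalities. For each $k$, therefore, either $I_k=0$ and $\deg S_k=0$, or $\rank T_k=\rank T_{k-1}$. Let $J$ be the set of $k$ of the first kind. The sum $W+\sum_{k\in J}S_k$ is direct, hence reflexive, and has full rank and degree zero. So it equals $V$.
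\end{proof}

\begin{prop}\label{test}
$E$ belongs to $\cC_L$ if and only if $\wh E$ belongs to $\cC$.
\end{prop}
\begin{proof}
In real cohomology $\ch(\wh E)=n\ch(E)$, so (\ref{vanishing}) holds for both bundles or for neither. Only polystability is in question.

For the direct implication it suffices to show that $\wh E$ is polystable when $E$ is stable of degree zero. Among the non-zero invariant subsheaves of $\wh E$ of degree $\ge0$, choose $S$ of least rank, and saturate it. The subsheaves
\[
\tau_\lambda(S\otimes L^j)\subset\wh E,\qquad \lambda\in\mu_n,\ j\in\bZ/n,
\]
are saturated and invariant, with the rank and degree of $S$. By minimality of this rank they are stable. Their sum $T$ is preserved by the $\tau_\lambda$ and by the shift, since these commute up to scalars. The first property makes $T$ the direct sum of its intersections with the $E\otimes L^i$. The second then gives $T=\wh F$ for a non-zero subsheaf $F\subset E$, which is invariant because $T$ is. By Lemma \ref{sum} with $W=0$ we have $n\deg F=\deg T\ge0$, so $F$ has full rank by stability of $E$. The lemma now writes $\wh E$ as a direct sum of stable subsheaves of degree zero. Being summands, they are locally free.

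For the converse let $\wh E\in\cC$, and argue by induction on $\rank E$. If $E$ is neither zero nor stable, it has a saturated invariant subsheaf $F$ with $0<\rank F<\rank E$ and $\deg F\ge0$. Lemma \ref{sum}, applied to $W=\wh F$ and the stable summands of $\wh E$, gives a projection $r$ of $\wh E$ onto $\wh F$ commuting with $\wh\theta$. Its diagonal blocks $r_i\in\End(E\otimes L^i)=\End(E)$ are projections of $E$ onto $F$. The $(i+1,i)$ block of $r\wh\theta=\wh\theta r$ reads $r_{i+1}\theta=\theta r_i$. Hence $\frac1n\sum r_i$ is a projection onto $F$ commuting with $\theta$, and $E=F\oplus F'$ as twisted Higgs bundles. The summands $\wh F$ and $\wh{F'}$ of $\wh E$ lie in $\cC$. By induction $F$ and $F'$ lie in $\cC_L$, and so does $E$.
\end{proof}

\begin{cor}\label{tannakian}
$\cC_L$ is a semisimple neutral Tannakian category.
\end{cor}
\begin{proof}
It is closed under direct sums and contains the unit $(\cO,0)$, whose endomorphisms are the constants. Let $E,F\in\cC_L$. We have $\wh{E^\ast}\cong(\wh E)^\ast$. Next, $\wh E\otimes\wh F=\bigoplus_{i,j}E\otimes F\otimes L^{i+j}$ contains $n$ copies of each summand of $\wh{E\otimes F}$. The diagonal and sum maps
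\[
\wh{E\otimes F}\longrightarrow\wh E\otimes\wh F\longrightarrow\wh{E\otimes F}
\]
commute with the Higgs fields and compose to $n$, so $\wh{E\otimes F}$ is a direct summand of $\wh E\otimes\wh F$. Finally, a morphism $f:E\to F$ has constant rank because $\wh f$ has, and $\wh{\ker f}=\ker\wh f$, $\wh{\coker f}=\coker\wh f$.

By Proposition \ref{test}, $\cC_L$ is therefore closed under duals, tensor products, kernels and cokernels, so it is a rigid abelian tensor category. Since morphisms have constant rank, $E\mapsto E_x$ is exact and faithful. The stable summands of an object lie in $\cC_L$, being kernels of projections. They are simple because subobjects in $\cC_L$ are invariant subbundles of degree zero.
\end{proof}

\subsection{Graded Higgs bundles and representations of $G_L\rtimes\mu_n$}

A {\em grading} of an $L$-twisted Higgs bundle is a holomorphic decomposition
\[
E=\bigoplus_{i\in\bZ/n}E_i\qquad\mbox{with}\qquad\theta(E_i)\subset E_{i+1}\otimes L\otimes\Omega^1 .
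\]
We call $i$ the {\em weight} of $E_i$. Let $\cC_L^{\gr}$ be the category of objects of $\cC_L$ equipped with a grading, and of morphisms preserving weights. It is a tensor category, in which weights add and the symmetry is the usual one, without signs. Replacing $L$ by $\cO$ and keeping the same $n$, we obtain $\cC^{\gr}$.

\begin{prop}\label{graded}
Letting $(g,\lambda)$ act on $E_x$ by $g_E\tau_\lambda$ defines tensor equivalences
\[
\cC_L^{\gr}\simeq\Rep(G_L\rtimes\mu_n),\qquad \cC^{\gr}\simeq\Rep(G\rtimes\mu_n).
\]
\end{prop}
\begin{proof}
The second statement is the case $L=\cO$ of the first. By passing to eigenbundles, a grading of $(E,\theta)$ is the same as a family of morphisms
\[
\tau_\lambda:(E,\theta)\longrightarrow(E,\lambda\theta),\qquad\lambda\in\mu_n,
\]
with $\tau_1=1$ and $\tau_\lambda\tau_\nu=\tau_{\lambda\nu}$. By Theorem \ref{duality} and (\ref{action}), restriction to $x$ identifies morphisms $(E,\theta)\to(E,\lambda\theta)$ with maps $t_\lambda\in\End(E_x)$ such that
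\[
t_\lambda\,g_E=(g^\lambda)_E\,t_\lambda\qquad\mbox{for all }g\in G_L .
\]
Equalities between morphisms can be checked at $x$. So the gradings of $E$ correspond exactly to the extensions of the action of $G_L$ on $E_x$ to an action of $G_L\rtimes\mu_n$. For the same reason, a morphism in $\cC_L$ commutes with the $\tau_\lambda$ if and only if it does so at $x$. Since $\cC_L\simeq\Rep(G_L)$, our functor is an equivalence. It is a tensor functor because $g$ and $\tau_\lambda$ both act diagonally on tensor products.
\end{proof}

\subsection{From graded Higgs bundles to representations of $G_\chi$}

For a graded $L$-twisted Higgs bundle $E$, put
\[
UE=\bigoplus_{i\in\bZ/n}E_i\otimes L^i .
\]
The maps $\theta\otimes1:E_i\otimes L^i\to E_{i+1}\otimes L^{i+1}\otimes\Omega^1$ make $UE$ a graded ordinary Higgs bundle.

\begin{prop}\label{untwist}
$U$ is a tensor equivalence $\cC_L^{\gr}\to\cC^{\gr}$ compatible with the fibre functors.
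\end{prop}
\begin{proof}
On arbitrary graded Higgs bundles, $U$ has the inverse $\bigoplus V_i\mapsto\bigoplus V_i\otimes L^{-i}$. It respects tensor products because $L^i\otimes L^j=L^{i+j}$, and fibres because $L^i_x=\bC$. Grouping the summands $E_i\otimes L^j$ of $\wh E$ according to $k=j-i$ gives an isomorphism of Higgs bundles
\[
\wh E\cong\bigoplus_{k\in\bZ/n}UE\otimes(L^k,0).
\]
As $\cC$ contains the $(L^k,0)$ and is closed under tensor products, sums and summands, $UE\in\cC$ if and only if $\wh E\in\cC$. By Proposition \ref{test}, this holds if and only if $E\in\cC_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{graded} and \ref{untwist} and Theorem \ref{duality}, $U$ is pull-back along an isomorphism
\[
u:G\rtimes\mu_n\longrightarrow G_L\rtimes\mu_n .
\]
The object $(\cO,0)$ of $\cC_L$, placed in weight $1$, corresponds to the projection $p:G_L\rtimes\mu_n\to\mu_n$. Its image under $U$ is $(L,0)$ in weight $1$, which corresponds to $\psi(g,\lambda)=\chi(g)\lambda$. Thus $p\circ u=\psi$, and Proposition \ref{kernel} gives
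\[
G_\chi\cong\ker\psi\cong\ker p=G_L .
\]
The remaining assertions follow from Corollary \ref{tannakian} and Theorem \ref{duality}.
\end{proof}

\noindent{\em Remark}. The representation $\rho_E$ of $G_\chi$ attached to $E\in\cC_L$ can be read off from the representation of $G$ on $\wh E_x=E_x^{\oplus n}$. Indeed, $U^{-1}\wh E$ consists of $n$ copies of the bundle $E$, with $\theta$ mapping each to the next, and the sum map $s:U^{-1}\wh E\to E$ is a morphism in $\cC_L$. Since the $\tau_\lambda$ act trivially in weight $0$, we obtain
\[
\rho_E(g)\,v=s\bigl(g_{\wh E}(v,0,\dots,0)\bigr),\qquad g\in G_\chi,\ v\in E_x .
\]

\end{document}
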